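\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{braket}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\centerline{\LARGE\bf Sustained Entanglement Rates and}
\medskip
\centerline{\LARGE\bf the Time Needed for Quantum Routing}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove a bound on the entanglement that two-body Hamiltonians create over a finite time. It can be polynomially smaller than the time integral of the largest instantaneous rate. With it we determine, up to logarithmic factors, the time needed to permute qubits on a star graph with $N$ leaves, which is $\sqrt N$, and on a $D$-dimensional cube of side $L$ with couplings $r^{-\alpha}$, $\alpha>D$, which is $L^{\min\{1,(2\alpha-D)/3\}}$. Entanglement growth on the cube obeys an area law for $\alpha>\max\{D,(D+3)/2\}$, and can violate it for $D<\alpha<(D+3)/2$.
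\end{abstract}

\tableofcontents

\section{Introduction}

In any quantum device, some pairs of qubits interact strongly and others weakly or not at all. An algorithm that ignores this geometry can still be run, provided that the qubits are rearranged between its steps. The time needed for an arbitrary rearrangement is called the routing time. For circuits of swap gates it is a classical graph parameter \cite{ACG}. Far less is known when all the available interactions may be switched on together and varied continuously in time.

Lower bounds on the routing time come from entanglement, because an evolution that carries $n$ qubits across a cut can create $n$ Bell pairs across it. The standard tool is the small incremental entangling (SIE) theorem, conjectured in \cite{Bravyi} and proven by Van Acoleyen, Mari\"en, Audenaert and Verstraete \cite{VMV,MAVV}. It limits the entanglement rate of each interaction term, whatever ancillas are attached. Summing over the terms that cross the cut gives a speed limit.

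In two basic architectures this limit is far from the known protocols. The first is a vertex bottleneck, of which the star graph is the simplest example. Here SIE gives only a constant lower bound, while swap gates take a time of order $N$ \cite{BCGS}. The second is a lattice with power-law interactions $r^{-\alpha}$, as realised with ions, Rydberg atoms and polar molecules. Here SIE gives a routing time linear in the side length only for $\alpha>D+1$ \cite{Gong}. In both cases the instantaneous rate allowed by SIE is really attained. What has been open is whether it can be kept up.

In the first part of this paper we show that it cannot. We use the mechanism behind the proof in \cite{MAVV}: in the eigenbasis of the reduced state, the logarithm of a ratio of eigenvalues is compensated by a square root of that ratio, after which the Cauchy--Schwarz inequality gives a bound free of the dimension. We observe that this argument allows one to subtract, from an operator on one side of the cut, any observable on the other side. We then move a few randomly chosen sites across the cut, and subtract the estimate that they provide of the field produced by all the others.

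In the second part we apply the bound and give matching protocols. Up to logarithmic factors, the routing time is
\begin{equation}\label{summary}
\sqrt N\quad\text{on the star},\qquad
L^{\min\{1,(2\alpha-D)/3\}}\quad\text{on the cube, for all }\alpha>D .
\end{equation}
The lower bounds allow arbitrary time dependence, unlimited local ancillas and instantaneous on-site control. The protocols use two auxiliary qubits per site. As far as we know, the best earlier ranges were from $N^{1/2-\delta}$ to $N$ for the star, with a lower bound that needs additional assumptions \cite{Dev}, and from $L^{\min\{1,\alpha-D\}}$ to $L$ for the cube. We also find the exact threshold for an area law in the growth of entanglement. In three or more dimensions, every summable power-law pair interaction satisfies it.

\section{Instantaneous and Sustained Entanglement Rates}

\subsection{Small Incremental Entangling}

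Let $V$ be a finite set of sites. Each site consists of a \emph{port} $\mathbb C^d$ and a \emph{memory} of arbitrary finite dimension. An architecture is given by numbers $J_{xy}=J_{yx}\ge0$, and we write $g=\max_x\sum_{y\neq x}J_{xy}$.

\begin{definition}
An evolution is \textbf{admissible} if it is generated by a piecewise continuous Hamiltonian
\begin{equation}
H(t)=\sum_{\{x,y\}}h_{xy}(t)+\sum_x h_x(t),\qquad \|h_{xy}(t)\|\le J_{xy},
\end{equation}
where $h_{xy}$ acts on the ports of $x$ and $y$, and $h_x$ is an arbitrary term on the site $x$. Instantaneous on-site unitaries may be inserted at finitely many times.
\end{definition}

The total state $\psi(t)$ is pure. For $A\subset V$, let $\rho_A$ be its reduced state and $S_A(t)$ the von Neumann entropy of $\rho_A$, with natural logarithms. The entanglement rate of a Hermitian operator $h$ is
\begin{equation}\label{rate}
\Gamma_A(h)=i\braket{\psi|[\ln\rho_A,h]|\psi},
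\end{equation}
where the logarithm is taken on the support of $\rho_A$. This quantity is linear in $h$, satisfies $\Gamma_A=\Gamma_{V\setminus A}$, and vanishes if $h$ acts on one side of the cut only. We check in Lemma \ref{lem:int} that $S_A$ is the time integral of $\Gamma_A(H(t))$.

\begin{theorem}[SIE, \cite{VMV,MAVV}]\label{thm:SIE}
There is an absolute constant $c$ such that, with $\gamma=c\ln d$, every Hermitian operator $h$ on two ports satisfies $|\Gamma_A(h)|\le\gamma\|h\|$, for every $A$ and every state $\psi$.
\end{theorem}

Summing over the terms that cross the cut gives
\begin{equation}\label{edgecount}
|S_A(t)-S_A(0)|\le\gamma\,t\sum_{x\in A,\ y\notin A}J_{xy}.
\end{equation}
No estimate of the instantaneous rate improves on this by more than a constant factor, as the following adaptation of the two-qubit example of \cite{Dur} shows.

\begin{proposition}\label{prop:inst}
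For every architecture and every nonempty $A\subsetneq V$, there are a state and an admissible Hamiltonian with $|\Gamma_A(H)|\ge J_A:=\sum_{x\in A,y\notin A}J_{xy}$.
\end{proposition}
\begin{proof}
Use a qubit subspace of each port. On each side of the cut put $\ket{\pm}=(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$. The operator $H=\sum_{x\in A,y\notin A}J_{xy}Z_xZ_y$ maps $\ket{++}$ to $J_A\ket{--}$ and $\ket{--}$ to $J_A\ket{++}$. In the state $\sqrt{0.9}\ket{++}+i\sqrt{0.1}\ket{--}$, formula \eqref{rate} gives $|\Gamma_A(H)|=0.6\ln(9)J_A\geq J_A$.
\end{proof}

In this example all ports on one side act as a single qubit, and the entropy never exceeds $\ln2$. To go on at the same rate one would have to load a new qubit into all of them, which takes time.

\subsection{A Bound on Sustained Rates}

A \emph{star} is a pair $(x,F)$ of a site $x$ and a set of sites $F\not\ni x$. Its edges are the pairs $\{x,y\}$ with $y\in F$. A family $\mathcal F$ of stars \emph{covers the cut} $A$ if all its edges cross the cut, and every crossing pair with $J_{xy}>0$ is an edge of exactly one star.

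\begin{theorem}[Sustained rates]\label{thm:main}
Let $\mathcal F$ cover the cut $A$. Let $p:V\to[0,1]$ be positive on every set $F$ that occurs in $\mathcal F$, and put $s_0=\max_yS_{\{y\}}(0)$. Then every admissible evolution satisfies
\begin{equation}\label{mainbound}
|S_A(t)-S_A(0)|\le 2(s_0+\gamma gt)\sum_{y\in V}p_y
+2dt\sum_{(x,F)\in\mathcal F}\Big(\sum_{y\in F}J_{xy}^2\,\frac{1-p_y}{p_y}\Big)^{1/2}.
\end{equation}
\end{theorem}

Product initial states have $s_0=0$. If there are no memories, then $s_0\le\ln d$ for every initial state.

To see the gain, take two groups of $n$ sites with couplings $J$ between the groups, and suppose that $g$ is of order one. With $p_y=k/n$, the rate in \eqref{mainbound} is of order $k+n^2J/\sqrt k$. For $n^2J\gg1$ the best choice of $k$ gives $(n^2J)^{2/3}$, whereas \eqref{edgecount} gives $n^2J$.

\section{A Rate Inequality with a Counterterm}

This section contains the proof of Theorem \ref{thm:main}. Apart from the statement of Lemma \ref{lem:star}, it is not needed for the applications.

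\subsection{Some Technical Lemmas}

The first lemma is routine. It covers the times at which $\rho_A$ changes rank.

\begin{lemma}\label{lem:int}
For any piecewise continuous Hamiltonian, $S_A(t)-S_A(0)=\int_0^t\Gamma_A(H(s))\,ds$, where $\Gamma_A$ is evaluated in the state $\psi(s)$.
\end{lemma}
\begin{proof}
For $0<\delta<1$, the function $-\Tr(\rho_A+\delta)\ln(\rho_A+\delta)$ has time derivative $i\braket{\psi|[\ln(\rho_A+\delta),H]|\psi}$. The vectors $\ln(\rho_A+\delta)\psi$ are bounded uniformly in $\delta$ and in time, and converge to $\ln(\rho_A)\psi$ as $\delta\to0$. Dominated convergence gives the claim.
\end{proof}

On-site unitaries do not change $S_A$, so the lemma applies to all admissible evolutions.

The next lemma is the central estimate. For $b'=0$ it is, up to the constant, the known bound for product Hamiltonians \cite{CLV}. Its proof follows the Cauchy--Schwarz step of \cite[Section 3]{MAVV}. The new element is the operator $b'$.

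\begin{lemma}\label{lem:key}
Let $a$ and $b'$ be Hermitian operators on $A$, and let $b$ be a Hermitian operator on $V\setminus A$. Then
\begin{equation}
|\Gamma_A(a\otimes b)|\le2\,\|a\psi\|\,\|(b-b')\psi\| .
\end{equation}
\end{lemma}
\begin{proof}
Write $\psi=\sum_k\sqrt{\lambda_k}\ket k\ket k$ with all $\lambda_k>0$, and take matrix elements with respect to these Schmidt vectors. By \eqref{rate},
\begin{equation}\label{schmidt}
\Gamma_A(a\otimes b)=i\sum_{k,l}\sqrt{\lambda_k\lambda_l}\,(\ln\lambda_k-\ln\lambda_l)\,a_{kl}b_{kl}.
\end{equation}
The vector $\chi=(b-b')\psi$ has components $\chi_{kl}=\sqrt{\lambda_k}\,b_{lk}-\sqrt{\lambda_l}\,b'_{kl}$. Since $b$ and $b'$ are Hermitian,
\begin{equation}
\overline{\chi_{kl}}=\sqrt{\lambda_k}\,b_{kl}-\sqrt{\lambda_l}\,b'_{lk},\qquad
\chi_{lk}=\sqrt{\lambda_l}\,b_{kl}-\sqrt{\lambda_k}\,b'_{lk}.
\end{equation}
Eliminating $b'$ gives
\begin{equation}\label{eliminate}
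(\lambda_k-\lambda_l)\,b_{kl}=\sqrt{\lambda_k}\,\overline{\chi_{kl}}-\sqrt{\lambda_l}\,\chi_{lk}.
\end{equation}
The terms of \eqref{schmidt} with $\lambda_k=\lambda_l$ vanish. For the others, put $u=\frac12\ln(\lambda_k/\lambda_l)$ and note that
\begin{equation}
0<\sqrt{\lambda_k\lambda_l}\,\frac{\ln\lambda_k-\ln\lambda_l}{\lambda_k-\lambda_l}=\frac{u}{\sinh u}\le1 .
\end{equation}
Inserting \eqref{eliminate} into \eqref{schmidt} therefore yields
\begin{equation}
|\Gamma_A(a\otimes b)|\le\sum_{k,l}|a_{kl}|\big(\sqrt{\lambda_k}\,|\chi_{kl}|+\sqrt{\lambda_l}\,|\chi_{lk}|\big).
\end{equation}
Both $\sum_{k,l}\lambda_k|a_{kl}|^2$ and $\sum_{k,l}\lambda_l|a_{kl}|^2$ are at most $\|a\psi\|^2$, and $\sum_{k,l}|\chi_{kl}|^2\le\|\chi\|^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We apply this to all terms of a star at once.

\begin{lemma}\label{lem:star}
Fix a state $\psi$, a star $(x,F)$ and terms $h_{xy}$ with $\|h_{xy}\|\le J_{xy}$. Put $h=\sum_{y\in F}h_{xy}$. There is a function $Q:\mathbb R^F\to[0,\infty)$, independent of the cut, with the following properties.
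\begin{itemize}
\item[(a)] If $\xi_y=1$ for every $y\in F$ that the cut $A$ separates from $x$, then $|\Gamma_A(h)|\le Q(\xi)$.
\item[(b)] If the $\xi_y$ are independent random variables of mean zero, then $\E\,Q(\xi)\le2d\big(\sum_{y\in F}J_{xy}^2\,\E\xi_y^2\big)^{1/2}$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(c)] if the joint state of the ports in $F$ is maximally mixed, then $|\Gamma_A(h)|\le2d\big(\sum_{y\in F}J_{xy}^2\big)^{1/2}$ for every $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a^1,\dots,a^{d^2}$ be a Hermitian basis of the operators on the port of $x$, orthonormal for the Hilbert--Schmidt product. Expand $h_{xy}=\sum_\nu a^\nu\otimes b^\nu_y$, with $b_y^\nu$ Hermitian. Then
\begin{equation}\label{basis}
\sum_\nu(a^\nu)^2=d\,\one,\qquad \sum_\nu(b_y^\nu)^2=\Tr_x h_{xy}^2\le dJ_{xy}^2\,\one .
\end{equation}
Define
\begin{equation}
Q(\xi)=2\sqrt d\,\Big(\sum_\nu\Big\|\sum_{y\in F}\xi_yb_y^\nu\psi\Big\|^2\Big)^{1/2}.
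\end{equation}
For (a) we may assume $x\in A$. Only the terms with $y\notin A$ contribute to the rate. For each $\nu$, apply Lemma \ref{lem:key} with
\begin{equation}
a=a^\nu,\qquad b=\sum_{y\in F\setminus A}b_y^\nu,\qquad b'=-\sum_{y\in F\cap A}\xi_yb_y^\nu .
\end{equation}
Then sum over $\nu$, using the Cauchy--Schwarz inequality and the first identity in \eqref{basis}.

For (b), the cross terms in $\E\,Q(\xi)^2$ vanish. The second relation in \eqref{basis} and Jensen's inequality give the claim.

For (c), use the same $a$ and $b$, and take $b'=\braket{\psi|b|\psi}\one$. The ports are uncorrelated, so $\|(b-b')\psi\|^2\le\sum_{y\in F}\|b_y^\nu\psi\|^2$. Conclude again with \eqref{basis}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We compare $A$ with a random cut close to it. Conditioning on a few random sites is familiar from product-state approximations \cite{BH}. Here, however, nothing is measured and the evolution is left unchanged.

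\begin{proof}
Let $X\subset V$ contain each site $y$ independently with probability $p_y$. Let $B=A\triangle X$ be the cut in which the sites of $X$ have changed sides. Put $P=\sum_yp_y=\E|X|$. The same $X$ is used at all times, and the state $\psi(s)$ does not depend on it.

We first compare the entropies of the two cuts. By \eqref{edgecount}, a single site has $S_{\{y\}}(s)\le s_0+\gamma gs$. By subadditivity and the Araki--Lieb inequality, moving one site across a cut changes the entropy by at most the entropy of that site. Hence
\begin{equation}\label{compare}
\E\,|S_B(s)-S_A(s)|\le P\,(s_0+\gamma gs).
\end{equation}

Next we bound the rate across $B$ at a fixed time. A pair that crosses $B$ either has an endpoint in $X$, or crosses $A$ and has no endpoint in $X$. By Theorem \ref{thm:SIE}, the pairs of the first kind contribute at most $\gamma g|X|$.

The pairs of the second kind are edges of stars $(x,F)\in\mathcal F$ with $x\notin X$. For such a star, the sites of $F$ that $B$ separates from $x$ are exactly those of $F\setminus X$. The contribution of its edges of the second kind is therefore $\Gamma_B(\sum_{y\in F}h_{xy})$. Put
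\begin{equation}
\xi_y=1-\frac{\one[y\in X]}{p_y},\qquad y\in F .
\end{equation}
These numbers equal $1$ on $F\setminus X$, so by Lemma \ref{lem:star}(a) the contribution is at most $Q(\xi)$ in absolute value. They are independent, with mean zero and variance $(1-p_y)/p_y$. Since $Q\geq0$, we may drop the restriction $x\notin X$ and apply Lemma \ref{lem:star}(b). This gives
\begin{equation}\label{randomrate}
\E\,|\Gamma_B(H(s))|\le\gamma gP+2d\sum_{(x,F)\in\mathcal F}\Big(\sum_{y\in F}J_{xy}^2\,\frac{1-p_y}{p_y}\Big)^{1/2}.
\end{equation}
Integrate \eqref{randomrate} with Lemma \ref{lem:int}, and add \eqref{compare} at the times $0$ and $t$. The result is \eqref{mainbound}.
\end{proof}

\section{The Time Needed for Routing}

We now give every site a \emph{data qubit}. Everything else at the site is called auxiliary.

\begin{definition}
An evolution \textbf{routes} a permutation of $V$ with error $\varepsilon$ if the following holds. The auxiliary systems start in a fixed pure state that is a product over the sites. For every state of the data qubits and a reference system, the output is within trace distance $\varepsilon$ of the state with the data qubits permuted. The \textbf{routing time} $T_\varepsilon$ is the infimum of the times within which every permutation can be routed by an admissible evolution.
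\end{definition}

Throughout, $0<\varepsilon\le1/2$. The link with entanglement is standard \cite{BCGS}. We need a form that does not depend on the size of the memories.

\begin{lemma}\label{lem:route}
Suppose that an evolution of duration $T$ routes, with error $\varepsilon$, a permutation that moves $n$ data qubits out of $A$. After an idle qubit is added to each site, there is a product initial state for which $S_A(T)\ge(n-1)\ln(2)/2$.
\end{lemma}
\begin{proof}
Start each data qubit in a Bell pair with the idle qubit at its site. Let $R$ consist of the idle partners of the $n$ qubits, and let $R'$ consist of the data qubits at their destinations. At time $T$, the projection onto the $n$ ideal Bell pairs succeeds on $\rho_{RR'}$ with probability at least $1/2$. On $\rho_R\otimes\rho_{R'}$ it succeeds with probability $4^{-n}$, because $\rho_R$ is maximally mixed. Monotonicity of the relative entropy gives
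\begin{equation}
2S_A(T)=I(A:V\setminus A)\ge I(R:R')\ge\tfrac12\ln4^n-\ln2 . \qedhere
\end{equation}
\end{proof}

The following two subsections bound the growth of entanglement in the two architectures. The remaining ones construct the protocols and prove \eqref{summary}.

\subsection{Entanglement Growth with Long-Range Interactions}

Let $V=\{0,\dots,L-1\}^D$ with $L\geq2$, and let $J_{xy}=|x-y|^{-\alpha}$ with the Euclidean distance. We assume $\alpha>D$, so that $g$ is bounded uniformly in $L$. Let $|\partial A|$ be the number of nearest-neighbour edges of $V$ between $A$ and its complement. In statements about the cube, constants depend only on $D$, $\alpha$ and $d$.

An area law for the entanglement rate was proven for finite-range interactions in \cite{BHV}, and for rapidly decaying ones in \cite{MAVV}. Gong, Foss-Feig, Brand\~ao and Gorshkov extended it to $\alpha>D+1$ \cite{Gong}. For $D<\alpha<D+1$ the estimate \eqref{edgecount} loses a factor $L^{D+1-\alpha}$, and by Proposition \ref{prop:inst} this loss is unavoidable for instantaneous rates. Lieb--Robinson bounds do not help in this range, since a single qubit can cross the cube in polylogarithmic time when $D<\alpha<2D$ \cite{Tran}. Area laws for thermal states and ground states with slowly decaying couplings are a separate question, studied for instance in \cite{KKS,KK}.

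\begin{theorem}\label{thm:growth}
For every $A\subset V$, every initial state and every admissible evolution,
\begin{equation}
|S_A(t)-S_A(0)|\le C\,(s_0+t)\,|\partial A|\,\Phi(L),
\end{equation}
where
\begin{equation}
\Phi(L)=\begin{cases}
1&\text{if }\alpha>(D+3)/2,\\
\ln L&\text{if }\alpha=(D+3)/2,\\
L^{(D+3-2\alpha)/3}&\text{if }\alpha<(D+3)/2.
\end{cases}
\end{equation}
\end{theorem}

For $D\ge3$ only the first case occurs. It also includes dipolar interactions in the plane, where $\alpha=3$ and $D=2$.

\begin{proof}
We cover the cut by stars, one length scale at a time. For $\ell=1,2,4,\dots$ with $\ell<2L$, call a pair \emph{of scale $\ell$} if $\ell/2<\|x-y\|_\infty\le\ell$. Such a pair has $J_{xy}\le(2/\ell)^\alpha$.

Put $r=\min\{2\ell,L\}$. A \emph{box of scale $\ell$} is a cube of side $r$ in $V$ such that each coordinate of its lowest corner is a multiple of $\ell$ or equals $L-r$. Every pair of scale $\ell$ lies in a box of scale $\ell$, and every site lies in at most $3^D$ of them. Assign each crossing pair to one box of its scale that contains it.

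For a box $\Omega$, let $m_\Omega$ be the size of the smaller of the sets $\Omega\cap A$ and $\Omega\setminus A$, breaking ties arbitrarily. Discard the boxes with $m_\Omega=0$. Group the pairs assigned to $\Omega$ into at most $m_\Omega$ stars, with centres in the smaller set. All these stars together cover the cut. For $\Omega$ of scale $\ell$ define
\begin{equation}
q_\Omega=m_\Omega^{2/3}\,\ell^{-(D+2\alpha)/3},\qquad
w_\Omega=m_\Omega^{2/3}\,\ell^{-2(\alpha-D)/3},
\end{equation}
and put $p_y=\min\{1,\sum_{\Omega\ni y}q_\Omega\}$, where the sum runs over all scales. Since $|\Omega|\le(2\ell)^D$,
\begin{equation}
\sum_yp_y\le2^D\sum_\Omega w_\Omega .
\end{equation}
For $y\in\Omega$ we have $(1-p_y)/p_y\le1/q_\Omega$. The stars of $\Omega$ thus contribute to the last sum in \eqref{mainbound} at most
\begin{equation}
m_\Omega\Big(\frac{(2\ell)^D(2/\ell)^{2\alpha}}{q_\Omega}\Big)^{1/2}=2^{D/2+\alpha}\,w_\Omega .
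\end{equation}
Theorem \ref{thm:main} now gives
\begin{equation}\label{sumw}
|S_A(t)-S_A(0)|\le C\,(s_0+gt)\sum_\Omega w_\Omega .
\end{equation}

It remains to compare $w_\Omega$ with the boundary. The edge-isoperimetric inequality in the grid \cite{BL} implies that a nonempty set of $m$ sites that fills at most half of a cube has at least $m^{1-1/D}$ boundary edges inside that cube. Let $|\partial_\Omega A|$ be the number of edges of $\partial A$ inside $\Omega$. Using $1\le m_\Omega\le(2\ell)^D$, we get
\begin{equation}
m_\Omega^{2/3}\le|\partial_\Omega A|\,m_\Omega^{1/D-1/3}\le|\partial_\Omega A|\,\max\{1,(2\ell)^{1-D/3}\}.
\end{equation}
At each scale, an edge lies in at most $3^D$ boxes. Therefore
\begin{equation}\label{scales}
\sum_\Omega w_\Omega\le C|\partial A|\sum_\ell\ell^{\,\eta},\qquad
\eta=\begin{cases}(D+3-2\alpha)/3&\text{if }D\le3,\\ -2(\alpha-D)/3&\text{if }D\ge3.\end{cases}
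\end{equation}
The sum over powers of two is at most $C\Phi(L)$.
\end{proof}

\begin{remark}
Inequalities \eqref{sumw} and \eqref{scales} also hold for $\alpha=D$, where $g=O(\ln L)$. For dipolar interactions in three dimensions they give $S_A(t)\le Ct|\partial A|\ln^2L$ for product initial states. For a half cube, \eqref{edgecount} allows a rate proportional to the volume.
\end{remark}

\subsection{Entanglement Growth through a Vertex Bottleneck}

Suppose that a set $A$ interacts with the other sites only through a set $\mathcal C$ of \emph{hubs}, disjoint from $A$, with couplings $J_{xy}\le1$. Bapat, Childs, Gorshkov and Schoute \cite{BCGS} drew attention to this case. Circuits can then move only $O(|\mathcal C|)$ qubits out of $A$ per layer, but \eqref{edgecount} allows a rate of order $|\mathcal C||A|$.

Devulapalli et al.\ \cite{Dev} proved that routing on a star with $N$ leaves takes time $\Omega(N^{1/2-\delta})$ for every $\delta>0$. Their bound concerns systems without ancillas, and Hamiltonians that are piecewise constant or sufficiently smooth in time. They also bounded the entanglement generated on average over initial states, and gave a protocol of duration $O(\sqrt N)$ for free particles. The next theorem removes the loss $\delta$ and the regularity assumptions. Its first part also holds for every product initial state and allows ancillas.

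\begin{theorem}\label{thm:bottleneck}
\begin{itemize}
\item[(a)] Suppose that the sites of $A$ do not interact with one another. Then every admissible evolution of a product state satisfies
\begin{equation}
S_A(t)\le4d\,|\mathcal C|\sqrt{|A|}\;t .
\end{equation}
\item[(b)] Suppose that each site is a single qubit, with no auxiliary system. Allow arbitrary interactions, of any strength, inside $A$ and inside $V\setminus A$. Then routing a permutation that moves every qubit of $A$ out of $A$ takes time
\begin{equation}
T\ge\frac{\ln2}{8}\,\frac{|A|-1}{|\mathcal C|\sqrt{|A|}} .
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $X$ be a uniformly random subset of $A$. The terms that cross the cut $X$ all belong to the stars $(x,A)$ with $x\in\mathcal C$. Put $\xi_y=1$ for $y\in X$ and $\xi_y=-1$ for $y\in A\setminus X$. Parts (a) and (b) of Lemma \ref{lem:star} give
\begin{equation}
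\E\,|\Gamma_X(H(s))|\le2d\,|\mathcal C|\sqrt{|A|}.
\end{equation}
Since $S_X(0)=0$, it follows that $\E\,S_X(t)\le2d|\mathcal C|\sqrt{|A|}\,t$. The set $A\setminus X$ has the same distribution as $X$, and $S_A\le S_X+S_{A\setminus X}$.

(b) Take the initial state of Lemma \ref{lem:route}. The original qubits are jointly maximally mixed. They remain so, because the evolution is a unitary on them alone. Lemma \ref{lem:star}(c), with $d=2$, bounds the rate across $A$ by $4|\mathcal C|\sqrt{|A|}$. Now apply Lemmas \ref{lem:int} and \ref{lem:route}.
\end{proof}

\subsection{Collective Gates}\label{sec:collective}

We turn to the protocols. Each site now has three qubits: the data qubit, the port, and a \emph{sign qubit}. The ports start in $\ket0$. We label computational basis states by their $Z$ eigenvalues $\pm1$.

An \emph{Ising layer} applies $\exp(i\pi Z\otimes Z/4)$ to the data qubits of each pair in a family of disjoint pairs of sites. Every permutation is a product of two involutions. A swap is a product of three controlled-NOT gates, and each of these is an Ising gate up to single-qubit unitaries. Six Ising layers therefore route any permutation.

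We perform a layer one Hadamard mode at a time. The use of collective modes and randomisation to gain a square root is due to Yin \cite{Yin}, who applied it to all-to-all interactions. We need a version in which a mode is handled by a single hub qubit. The following consequence of quantum signal processing provides it, and is proven in Appendix A.

\begin{lemma}\label{lem:qsp}
Let $n\ge1$, $0<\delta\le1/2$ and $\lambda=\ln(16n/\delta^2)$. There are $K=O(\lambda^2)$ and single-qubit unitaries $W_0,\dots,W_K$ such that
\begin{equation}
U(\theta)=W_K\,e^{i\theta Z/2}\,W_{K-1}\cdots W_1\,e^{i\theta Z/2}\,W_0
\end{equation}
satisfies $\big\|U(\theta)\ket0-e^{i\pi\lambda\theta^2}\ket0\big\|\le\delta/(2n)$ for all $|\theta|\le1$.
\end{lemma}

Let $n$ be a power of two, and let $G$ be an $n\times n$ Hadamard matrix, with entries $\pm1$ and $G^TG=n\one$. Consider $n'\le n$ pairs of ports, with values $u_i,v_i\in\{\pm1\}$. Put
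\begin{equation}
M_\mu=\sum_{i=1}^{n'}G_{\mu i}(u_i+v_i),\qquad R=\sqrt{8n\lambda}.
\end{equation}
A \emph{run} applies $U(M_\mu/R)$ to a hub qubit, for each $\mu=1,\dots,n$. The hub qubits start in $\ket0$. They may all be the same qubit, or all be different. The only interactions in a run are the \emph{signal steps} $\exp(iZ_{\rm hub}M_\mu/2R)$, of which there are $K$ for each mode.

\begin{lemma}\label{lem:layer}
Three runs, one of them reversed in time, together with on-site unitaries, perform an Ising layer on the $n'$ pairs. For every state of the data qubits and a reference, the output vector is within distance $3\delta$ of the ideal one, up to a fixed phase. In the ideal output all auxiliary qubits are restored.
\end{lemma}
\begin{proof}
Orthogonality of the columns of $G$ gives
\begin{equation}\label{parseval}
\sum_\mu\pi\lambda\,(M_\mu/R)^2=\frac{\pi}{8}\sum_i(u_i+v_i)^2=\frac\pi4\sum_i(1+u_iv_i).
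\end{equation}
If $|M_\mu|\le R$ for all $\mu$, then by Lemma \ref{lem:qsp} a run returns the hubs to $\ket0$ with the phase \eqref{parseval}, up to an error $\delta/2$. Otherwise the error is at most $2$.

Suppose that the numbers $u_i+v_i\in[-2,2]$ are random, independent and of mean zero. By Hoeffding's inequality, the second case has probability at most $2n\exp(-R^2/8n)=\delta^2/8$. The mean square error is then at most
\begin{equation}\label{mse}
\delta^2/4+4\cdot\delta^2/8\le\delta^2 .
\end{equation}
We let the sign qubits supply this randomness.

First prepare the sign qubits in $\ket+$. Copy their values to the ports by controlled-NOT gates, perform a run, and undo the copies. The values $u_i,v_i$ are independent and uniform, and errors that belong to different values are orthogonal. By \eqref{mse}, each pair of sign qubits has undergone an Ising gate, with total error at most $\delta$. On-site unitaries turn the resulting states into Bell pairs $\sum_{s_i=\pm1}\ket{s_i,s_i}/\sqrt2$.

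Next let $z_i,z_i'$ be the values of the data qubits of the $i$th pair. Write $u_i=s_iz_i$ and $v_i=s_iz_i'$ into the ports, perform a run, and erase these values again. We have $u_iv_i=z_iz_i'$, so \eqref{parseval} is the phase of the desired layer, up to a constant. For every fixed $z,z'$, the numbers $u_i+v_i=s_i(z_i+z_i')$ are independent and of mean zero. Errors that belong to different $(z,z',s)$ are orthogonal. Hence \eqref{mse} bounds the total error by $\delta$ for every input.

Finally, reverse the first step. All three steps are unitary, so their errors add.
\end{proof}

\subsection{Optimal Routing on the Star}

The star graph has one hub and $N\ge4$ leaves. The coupling is $1$ between the hub and each leaf, and $0$ between leaves.

\begin{theorem}\label{thm:star}
There are constants $c,C>0$, depending only on $d$, such that
\begin{equation}
c\sqrt N\le T_\varepsilon\le C\sqrt N\,\ln^{3/2}(N/\varepsilon).
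\end{equation}
\end{theorem}
\begin{proof}
For the lower bound, let $A$ consist of $n=\lfloor N/2\rfloor$ leaves, and exchange them with $n$ other leaves. Lemma \ref{lem:route} and Theorem \ref{thm:bottleneck}(a) give $4d\sqrt n\,T_\varepsilon\ge(n-1)\ln(2)/2$.

For the upper bound it suffices to perform six Ising layers. A pair that contains the hub is treated directly, in constant time. For the other pairs use Lemma \ref{lem:layer}, with $\delta=\varepsilon/18$ and a power of two $n\in[N/2,N]$. The port of the hub serves as the hub qubit for all modes in turn. A signal step is generated in time $1/(2R)$ by the admissible Hamiltonian $-Z_{\rm hub}M_\mu$. A run thus takes time
\begin{equation}
\frac{nK}{2R}=O\big(\sqrt n\,\lambda^{3/2}\big),\qquad\lambda=O(\ln(N/\varepsilon)). \qedhere
\end{equation}
\end{proof}

A circuit of two-port gates on the star contains one gate per layer, and each gate changes $S_A$ by at most $2\ln d$. By Lemma \ref{lem:route} it needs $\Omega(N)$ layers. Continuous-time control is therefore quadratically faster, up to logarithms.

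\begin{remark}
The auxiliary qubits can be dispensed with if the schedule may be chosen at random, with the error measured for the averaged channel. Let the data qubits be the ports, and absorb classical random signs $s_i$ into the couplings. The hub is now in an unknown state. Since $\det U(\theta)$ is constant, a phase gate absorbed into $W_K$ makes it equal to $1$ without changing $U(\theta)\ket0$ by more than the phase of its $\ket1$ component. Then $U(\theta)$ approximates $\exp(i\pi\lambda\theta^2Z)$ with the error of Lemma \ref{lem:qsp}. A run thus applies $\exp\big(i\pi Z_{\rm hub}\sum_i(1+z_iz_i')/4\big)$, with mean square error at most $\delta^2$ for every input. When $Z_{\rm hub}=-1$, this differs from the desired layer by the factor $\prod_i(-z_iz_i')$. Controlled-$Z$ gates from the hub, applied simultaneously in constant time, and a phase gate on the hub remove that factor. The lower bounds also hold for random schedules, because some schedule must pass the test in Lemma \ref{lem:route} with probability at least $1/2$.
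\end{remark}

\subsection{Optimal Routing with Long-Range Interactions}

On the cube we amplify the couplings by encoding a qubit into a whole block, as in Proposition \ref{prop:inst}. The cost of doing so was found by Tran, Guo, Deshpande, Lucas and Gorshkov. We recall their argument in Appendix A.

\begin{lemma}[\cite{Tran}]\label{lem:encode}
Let $D<\alpha<2D$. Let $\Omega$ be a cube whose side $\ell$ is a power of two, and let $x\in\Omega$. There is an admissible evolution of the ports in $\Omega$, of duration $\tau(\ell)\le C\ln^C(2\ell)$, that maps $(\beta_0\ket0+\beta_1\ket1)_x\otimes\ket{0\cdots0}$ to $\beta_0\ket{0\cdots0}+\beta_1\ket{1\cdots1}$ for all $\beta_0,\beta_1$.
\end{lemma}

The reversed evolution is admissible as well, and decodes the qubit. To avoid rounding, we take $L$ to be a power of two.

\begin{theorem}\label{thm:cube}
Let $\alpha>D$. The routing time of the cube satisfies
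\begin{align}
cL\le\ &T_\varepsilon\le CL&&\text{if }\alpha>(D+3)/2,\\
cL/\ln L\le\ &T_\varepsilon\le CL&&\text{if }\alpha=(D+3)/2,\\
cL^{(2\alpha-D)/3}\le\ &T_\varepsilon\le CL^{(2\alpha-D)/3}\ln^C(L/\varepsilon)&&\text{if }\alpha<(D+3)/2,
\end{align}
for all sufficiently large $L$.
\end{theorem}
\begin{proof}
Let $A$ be the half cube $\{x_1<L/2\}$, so that $|\partial A|=L^{D-1}$, and consider the reflection that exchanges the two halves. Lemma \ref{lem:route} and Theorem \ref{thm:growth}, with $s_0=0$, give $T_\varepsilon\ge cL/\Phi(L)$. These are the three lower bounds.

Any permutation of the cube is a product of $O(L)$ layers of nearest-neighbour swaps \cite{ACG}. This gives the first two upper bounds.

In the remaining case, $D<\alpha<(D+3)/2\le2D$. Let $\ell$ be the smallest power of two with $m:=\ell^D\ge L^{(2\alpha-D)/3}$. Divide the cube into $k=L^D/m$ blocks of side $\ell$. Since $(2\alpha-D)/3<D$, we have $k\ge8$ for large $L$. We show that an Ising layer can be performed in time $m$ times a polylogarithm.

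Consider first a pair $\{x,y\}$ inside one block. Copy the value of the data qubit of $x$ to its port, and encode it into the block. The value is then available at $y$, where the Ising gate is an on-site unitary. Afterwards undo the encoding and the copy. The blocks work in parallel, so all such pairs take time at most $m\tau(\ell)$.

The other pairs form a multigraph on the blocks, of degree at most $m$. Colour its edges greedily with $2m$ colours, so that edges of equal colour share no block. Each colour class has at most $k/2$ pairs. Split it into four groups of at most $k/8$ pairs each. We treat the resulting $8m$ groups in turn.

For one group, apply Lemma \ref{lem:layer} with $n=k/4$. The pairs occupy at most $k/4$ blocks, so we can reserve a separate further block for each of the $n$ modes. During a run, each value $u_i$ or $v_i$ is encoded into its own block, and each hub qubit is encoded into its reserved block. The gates $W_j$ are applied by decoding the hub qubits, acting on them, and encoding them again.

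Put $J=(DL)^{-\alpha}$, which is at most $J_{xy}$ for all pairs. For the signal steps, switch on $-G_{\mu i}JZ_xZ_y$ for every $x$ in the block of hub $\mu$ and every $y$ in one of the two blocks of pair $i$. On the encoded qubits this Hamiltonian equals
\begin{equation}
-m^2J\sum_\mu Z_{{\rm hub}\,\mu}\,M_\mu .
\end{equation}
Its terms commute, so it performs one signal step for all modes at once. Since $R\ge\sqrt k$, the time needed is
\begin{equation}
\frac{1}{2Rm^2J}\le\frac{(DL)^\alpha}{2L^{D/2}m^{3/2}}\le\frac{D^\alpha}{2}.
\end{equation}
A run therefore takes time $O\big(K(1+\tau(\ell))\big)$.

The six layers require $6\cdot8m\cdot3=144m$ runs. With $\delta=\varepsilon/(144m)$ the total error is at most $\varepsilon$, and $K=O(\ln^2(L/\varepsilon))$. Finally, $m\le2^DL^{(2\alpha-D)/3}$.
\end{proof}

The protocol also shows that the threshold and the exponent in Theorem \ref{thm:growth} cannot be improved.

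\begin{corollary}
Let $D<\alpha<(D+3)/2$, let $L$ be a large power of two, and let $A$ be the half cube. There are a product state with four qubits per site, an admissible evolution and a time $t\ge1$ such that
\begin{equation}
S_A(t)\ge c\,t\,|\partial A|\,\frac{L^{(D+3-2\alpha)/3}}{\ln^CL}.
\end{equation}
\end{corollary}
\begin{proof}
Route the reflection with $\varepsilon=1/2$, in the time $t=CL^{(2\alpha-D)/3}\ln^CL$ given by Theorem \ref{thm:cube}. Lemma \ref{lem:route} gives $S_A(t)\ge cL^D$.
\end{proof}

\section{Conclusion}

We have treated two related questions. The first was how much of the instantaneous entanglement rate allowed by the SIE theorem can be sustained. Collective fields that produce a large rate can be estimated from a few sites. Once those sites are moved across the cut, only the error of the estimate creates entanglement. This gives Theorem \ref{thm:main}, and the threshold $\max\{D,(D+3)/2\}$ for the area law within the range of summable power laws.

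The second was the routing time. The same method gives the order $\sqrt N$ for the star and $L^{\min\{1,(2\alpha-D)/3\}}$ for the cube, and explicit protocols attain these orders up to logarithms. In three or more dimensions, summable power-law interactions do not shorten the worst-case routing time by more than a constant factor.

Some questions are not settled here. Our collective gates are approximate, and we do not know whether exact routing is equally fast, or whether the logarithms can be removed. For $\alpha\le D$, Theorem \ref{thm:main} still applies, but $g$ grows with $L$ and we have not determined the routing time in general. Finally, our proofs use that the interactions are two-body. A version of Lemma \ref{lem:star} for many-body terms might apply to the generators of quasi-adiabatic continuation, and so to long-range ground states.

\section*{Appendix A}

This appendix proves the two control lemmas used in Section 4. Both rest on known constructions.

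For the first we use the following theorem of Motlagh and Wiebe \cite{MW}. Let $P$ be a complex polynomial of degree at most $K$, with $|P(z)|\le1$ for $|z|=1$, and put $E=\operatorname{diag}(z,1)$. Then there are $2\times2$ unitaries $W_0,\dots,W_K$ such that
\begin{equation}
\bra0W_KEW_{K-1}\cdots EW_0\ket0=P(z)\qquad\text{for all }|z|=1 .
\end{equation}
For $z=e^{i\theta}$ we have $E=e^{i\theta/2}e^{i\theta Z/2}$. Hence, for even $K$, every trigonometric polynomial of degree at most $K/2$ that is bounded by $1$ has the form $\bra0U(\theta)\ket0$.

\begin{proof}[Proof of Lemma \ref{lem:qsp}]
Put $\kappa=\pi\lambda$ and $\zeta=\delta^2/(8n^2)$, so that $\ln(1/\zeta)=O(\lambda)$. It suffices to find a trigonometric polynomial $f$ of degree $O(\lambda^2)$ with $|f|\le1$ everywhere and $|f(\theta)-e^{i\kappa\theta^2}|\le\zeta$ on $[-1,1]$. Indeed, the corresponding $U$ then satisfies
\begin{equation}
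\big\|U(\theta)\ket0-e^{i\kappa\theta^2}\ket0\big\|^2
=2-2\operatorname{Re}\big(e^{-i\kappa\theta^2}f(\theta)\big)\le2\zeta=\Big(\frac{\delta}{2n}\Big)^2 .
\end{equation}

The series $(\arcsin y)^2=\sum_{j\ge1}c_jy^{2j}$ has nonnegative coefficients with sum $\pi^2/4$. Put $q(\theta)=\sum_{j\le j_0}c_j\sin^{2j}\theta$. Then $0\le q\le\pi^2/4$ everywhere, and
\begin{equation}
|q(\theta)-\theta^2|\le\frac{\pi^2}{4}(\sin1)^{2j_0}\qquad\text{for }|\theta|\le1 .
\end{equation}
Some $j_0=O(\lambda)$ makes the right-hand side at most $\zeta/(3\kappa)$.

Now replace the exponential in $e^{i\kappa q}$ by its Taylor polynomial with $r$ terms. The error is at most $(\kappa\pi^2/4)^r/r!$ everywhere, and this is at most $\zeta/3$ for some $r=O(\lambda)$. Let $f$ be the result divided by $1+\zeta/3$. It is bounded by $1$, has degree at most $2j_0r=O(\lambda^2)$, and has error at most $\zeta$ on $[-1,1]$.
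\end{proof}

The second lemma is obtained by the recursion of \cite{Tran}.

\begin{proof}[Proof of Lemma \ref{lem:encode}]
Divide $\Omega$ into subcubes of side $\ell'<\ell$, where $\ell'$ is a power of two, and let $\Omega_0$ be the one that contains $x$. In parallel, encode the qubit into $\Omega_0$ and the state $\ket+$ into every other subcube. Then apply the admissible Hamiltonian
\begin{equation}
(D\ell)^{-\alpha}\sum_{y\in\Omega_0}\ \sum_{y'\in\Omega\setminus\Omega_0}\ket1\!\bra1_y\otimes\ket1\!\bra1_{y'}
\end{equation}
for the time $\pi(D\ell)^\alpha/\ell'^{\,2D}$. This performs a controlled-$Z$ gate between the encoded qubit in $\Omega_0$ and each of the others. Decode the other subcubes, apply a Hadamard gate to each decoded qubit, and encode them again. The result is the required state, so
\begin{equation}
\tau(\ell)\le3\tau(\ell')+\pi(D\ell)^\alpha/\ell'^{\,2D}.
\end{equation}
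For $\ell=2^j$ choose $\ell'=2^{j'}$ with $j'=\lceil\alpha j/(2D)\rceil$. The last term is then at most $\pi D^\alpha$. Since $\alpha<2D$, there is a $\vartheta<1$ with $j'\le\vartheta j$ for all $j$ above some constant. Cubes of bounded size are encoded in constant time by nearest-neighbour controlled-NOT gates. The recursion thus has depth $O(\ln(j+2))$, which gives $\tau(2^j)\le C(j+1)^C$.
\end{proof}

\end{document}
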